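\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remarks*}{Remarks}
\newtheorem*{ex1}{Example 1}
\newtheorem*{ex2}{Example 2}
\def\RR{\mathbb R}
\def\CC{\mathbb C}
\def\ZZ{\mathbb Z}
\def\HH{\mathbb H}
\def\cE{\mathcal E}
\def\cH{\mathcal H}
\def\veps{\varepsilon}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}

\begin{document}
\title[Reaction--diffusion on hyperbolic space]{Universal dynamics of scalar reaction--diffusion equations on hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to conjugacy, all the small compact invariant sets of the equation $u_t=\Delta u+f(u)$ in $L^p\cap C_0$ of real hyperbolic space, when $2<p<\infty$ and $0$ is a linearly unstable equilibrium. A flow on a compact metric space occurs if and only if it has no periodic orbit of period at most $\tau_p$, where $\tau_p$ is explicit and depends only on $p$, $f'(0)$ and the dimension. In particular the Allen--Cahn equation on the hyperbolic plane, although order-preserving and formally a gradient flow, has mixing invariant measures of arbitrary entropy and contains a copy of every aperiodic ergodic flow.
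\end{abstract}
\maketitle

\section{Introduction}

The realization problem for a class of parabolic equations asks which dynamical systems can occur as their invariant sets. For the autonomous, spatially homogeneous scalar equation
\begin{equation}\label{RD}
u_t=\Delta u+f(u)
\end{equation}
one expects very few. The equation preserves order, and it is formally the gradient flow of an energy. On a bounded domain this energy is a Lyapunov function, so the $\omega$-limit set of a bounded solution consists of equilibria. The realization theorems of Pol\'a\v cik (\cite{P}), Prizzi and Rybakowski (\cite{PR}) and Dancer and Pol\'a\v cik (\cite{DP}) obtain complicated dynamics by giving up the variational structure. In these results the nonlinearity depends on $\nabla u$, and it is designed for the finite-dimensional flow that one wants to reproduce.

\smallskip
On an unbounded space the energy of a bounded solution may be infinite, and it becomes a real question whether \eqref{RD} itself can have nontrivial recurrent dynamics. The classical Euclidean results are restrictions. Gallay and Slijep\v cevi\'c (\cite{GS}) proved that on $\RR$ and $\RR^2$ there are no bounded periodic orbits, and that the $\omega$-limit set of a bounded solution, for locally uniform convergence, always contains an equilibrium. Their argument stops at dimension $2$. Zelik (\cite{Z}) proved that on any $\RR^n$ the space-time entropy is zero.

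\smallskip
On the hyperbolic space $\HH^n$, work on \eqref{RD} has dealt with such matters as propagation, extinction and fronts (see \cite{MPT}). There is however a sign of something different in the \emph{linear} theory. For $2<p<\infty$, put
$$c_p:=(n-1)^2\,\frac{p-1}{p^2}\,\cdot$$
Ji and Weber (\cite{JW}) and Pramanik and Sarkar (\cite{PS}) showed that for $c>c_p$ the semigroup $e^{t(\Delta+c)}$ is chaotic on $L^p(\HH^n)$: it has a dense orbit and a dense set of periodic points. This rests on superposition and on unbounded orbits. It does not tell us what happens for a given nonlinear equation, such as the Allen--Cahn equation, whose solutions are bounded in forward time.

\smallskip
In this paper we solve the realization problem for \eqref{RD} on $\HH^n$ near an unstable constant equilibrium. Throughout, $n\geq2$, the curvature is $-1$, and
$$f\in C^\infty(\RR),\qquad f(0)=0,\qquad c:=f'(0).$$
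The phase space is the real Banach space $X_p:=L^p(\HH^n)\cap C_0(\HH^n)$, with norm $\Vert\cdot\Vert_p+\Vert\cdot\Vert_\infty$. A \emph{flow} is a continuous action $(T_t)_{t\in\RR}$ on a nonempty compact metric space $Z$. Fixed points are not counted as periodic orbits, and the period of an orbit is its least period. A \emph{realization} of the flow is a continuous injection $U:Z\to X_p$ such that $u(t):=U(T_tz)$ solves \eqref{RD} on $\RR\times\HH^n$ for every $z\in Z$. Its \emph{size} is $\sup_z\Vert U(z)\Vert_{X_p}$. Thus $U(Z)$ is a compact invariant set on which the equation is conjugate to the flow, with no change of time.

\begin{theorem}\label{main}
Let $2<p<\infty$, assume that $c>c_p$, and put
$$\Omega_p:=(n-1)\Bigl(1-\frac2p\Bigr)\sqrt{c-c_p}\,,\qquad \tau_p:=\frac{2\pi}{\Omega_p}\,\cdot$$
There is $\delta_0=\delta_0(n,p,f)>0$ such that, for any flow $(Z,T)$ and any $\delta\in(0,\delta_0]$, the following are equivalent:
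\begin{enumerate}
\item[\rm(a)] the flow has a realization of size at most $\delta$ in $X_p$;
\item[\rm(b)] the flow has no periodic orbit of period at most $\tau_p$.
\end{enumerate}
\end{theorem}

\begin{remarks*}
\begin{enumerate}[\rm(i)]
\item One fixed equation realizes all these flows. There is no condition on dimension, entropy, mean dimension or the set of fixed points.
\item The assumptions on $p$ and $c$ cannot be dropped. For $p\leq2$ the energy is finite on compact invariant sets and is again a Lyapunov function. For $c<c_p$, the bound $\Vert e^{t\Delta}\Vert_{p\to p}\leq e^{-c_pt}$ shows that the only small compact invariant set is $\{0\}$.
\item Theorem \ref{main} is a statement about $\HH^n$. The proof uses the exponential growth of volume, and gives no information on the Euclidean problem in dimension $n\geq3$.
\item Several ingredients are borrowed. Integrating eigenvectors along the imaginary axis is the method of \cite{DSW}, applied to spherical functions in \cite{JW}. Coding a flow by band-limited signals is familiar from mean dimension theory (\cite{GJ}). Lemma \ref{onto} belongs to the circle of ideas of \cite{Ma}, and the nonlinear step is a Lyapunov--Perron argument. The main additional tool is Proposition \ref{inverse}, which inverts the linearized equation along whole orbits although an interval of the imaginary axis lies inside the spectrum.
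\end{enumerate}
\end{remarks*}

In the next two corollaries, we assume that $2<p<\infty$ and $c>c_p$. For any given $c>0$, this holds as soon as $p$ is large enough.

\begin{corollary}\label{erg}
Every aperiodic ergodic flow on a standard probability space is isomorphic to \eqref{RD} with an invariant probability measure carried by a compact minimal subset of $X_p$. This set can be taken in any neighbourhood of $0$. In particular, \eqref{RD} has mixing invariant measures of every entropy in $[0,\infty]$.
\end{corollary}
\begin{proof}
By \cite{DE}, an ergodic flow is isomorphic to a minimal, uniquely ergodic flow on a compact metric space. In the aperiodic case this model has no periodic orbit, so Theorem \ref{main} applies. For the last assertion, take a horocycle flow or a Bernoulli flow.
\end{proof}

\begin{corollary}\label{omega}
Every chain recurrent flow on a connected compact metric space which satisfies {\rm(b)} is conjugate to the $\omega$-limit set, in the norm of $X_p$, of an arbitrarily small solution of \eqref{RD}.
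\end{corollary}
\begin{proof}
By \cite{FS}, such a flow is the $\omega$-limit set of a point $z_0$ in some flow $(Z',T)$. Let $\RR$ act on $Z'\times[-\infty,\infty]$ by $(z,s)\mapsto(T_tz,s+t)$, and collapse $Z'\times\{-\infty\}$ to a point. The orbit closure of $(z_0,0)$ consists of this fixed point, one nonperiodic orbit and $\omega(z_0)\times\{\infty\}$. It satisfies (b), so it can be realized.
\end{proof}

Here are two concrete cases.

\begin{ex1}
In the disc model of $\HH^2$, the Allen--Cahn equation reads
$$u_t=\tfrac14(1-\vert x\vert^2)^2\,(u_{x_1x_1}+u_{x_2x_2})+u-u^3,$$
and the elements of $X_p$ are continuous on the closed disc and vanish on the circle. Since $c=1>c_p$, Theorem \ref{main} applies for every $p\in(2,\infty)$, and $\Omega_p\to1$ as $p\to\infty$. By a theorem of Yorke (\cite{Y}), the periodic orbits of a vector field on $\RR^d$ with Lipschitz constant $\ell$ have period at least $2\pi/\ell$. Hence every compact invariant set of every ordinary differential equation with Lipschitz constant less than $1$, in any dimension, is realized by this single equation.
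\end{ex1}

\begin{ex2}
Let $f(u)=cu-u^3$ with $0<c<(n-1)^2/4$. The $L^2$ spectrum of $-\Delta$ starts at $(n-1)^2/4$, so every solution with bounded, square-integrable initial value tends to $0$ exponentially fast in $L^2$. Nevertheless, the conclusion of Theorem \ref{main} holds for all large $p$.
\end{ex2}

Section \ref{abs} states three propositions which imply Theorem \ref{main}, and section \ref{back} collects the known facts that we use. Section \ref{lin} treats the linear equation, and section \ref{inv} the inversion of the linearized operator. The proof of the theorem is completed in section \ref{end}. Section \ref{misc} contains some remarks and questions.

\medskip\noindent
{\bf Notation and conventions.} We put $\rho:=(n-1)/2$. We use polar coordinates $(r,\theta)$ around a fixed origin, so that the volume element is a multiple of $(\sinh r)^{2\rho}\,dr\,d\theta$. The measure $d\theta$ on $S^{n-1}$ is normalized, and $\Delta_S$ is the Laplacian of the sphere. Rotations always fix the origin. We write
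$$A:=\Delta+c,\qquad L:=\partial_t-A,\qquad N(s):=f(s)-cs,$$
so that \eqref{RD} becomes $Lu=N(u)$. Equations are understood in the sense of distributions. By interior parabolic estimates, a bounded solution of \eqref{RD} on $\RR\times\HH^n$ is smooth and has bounded derivatives of every order. The letter $C$ denotes constants which may change from line to line.

\section{Abstract results}\label{abs}

From now on, $2<p<\infty$ and $c>c_p$.

\subsection{Decay rates and frequencies}
Put $\beta(\gamma):=\gamma(2\rho-\gamma)$ and
$$\Gamma:=\{\gamma\in(0,\rho);\;\beta(\gamma)<c\},\qquad \Omega(\gamma):=2(\rho-\gamma)\sqrt{c-\beta(\gamma)}\quad(\gamma\in\Gamma).$$
The set $\Gamma$ is an open interval, on which $\Omega$ is continuous and strictly decreasing. The function $e^{-\gamma r}$ is in $L^p$ exactly when $\gamma>\gamma_p:=2\rho/p$. We have $\beta(\gamma_p)=c_p$, so that $\gamma_p\in\Gamma$ and $\Omega(\gamma_p)=\Omega_p$.

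For $\lambda\in\CC$, let $\nu(\lambda)$ be a square root of $\rho^2-c+\lambda$ with nonnegative real part. For $\kappa>0$, a square root of $a+ib$ has real part in $(-\kappa,\kappa)$ if and only if $a<\kappa^2-b^2/(4\kappa^2)$. Hence, for $\gamma\in\Gamma$ and $\omega\in\RR$,
\begin{equation}\label{band}
\re\nu(i\omega)<\rho-\gamma\iff\vert\omega\vert<\Omega(\gamma).
\end{equation}

\subsection{Fields over a flow}
Let $(Z,T)$ be a flow. A \emph{field} is a bounded continuous function $U:Z\times\HH^n\to\RR$, and we write $U(z)$ for $U(z,\cdot)$. For two fields, the notation $LU=F$ means that for each $z$ the function $u(t,x):=U(T_tz,x)$ satisfies $Lu(t,x)=F(T_tz,x)$.

Fix an integer $k>\rho$, and let $\mathcal S$ be the real Sobolev space $H^k(S^{n-1})$, with norm $\Vert(1-\Delta_S)^{k/2}\cdot\Vert_2$. For $\gamma>0$, let $\cE_\gamma$ be the Banach space of all fields such that
$$\Vert U\Vert_{\cE_\gamma}:=\sup_{z\in Z,\;r\geq0}e^{\gamma r}\,\Vert U(z,r,\cdot)\Vert_{\mathcal S}<\infty .$$
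The Sobolev embedding gives $\vert U\vert\leq C\Vert U\Vert_{\cE_\gamma}e^{-\gamma r}$. So we have a continuous inclusion
\begin{equation}\label{incl}
\cE_\gamma\subset C(Z;X_p)\qquad\hbox{when }\gamma>\gamma_p .
\end{equation}

\subsection{The results}
The first proposition is the realization theorem for the linearized equation.

\begin{proposition}\label{linear}
Assume that $(Z,T)$ has no periodic orbit of period at most $\tau_p$. Then there is a field $h\in\cE_{\gamma_p}\cap C(Z;X_p)$ such that $Lh=0$ and $z\mapsto h(z)$ is injective.
\end{proposition}

The second one holds for every flow. It inverts $L$ at the price of an arbitrarily small loss in the rate of decay.

\begin{proposition}\label{inverse}
Let $\gamma\in\Gamma$ and $\gamma'>\gamma$. There is a bounded linear operator $G:\cE_{\gamma'}\to\cE_\gamma$ such that
\begin{enumerate}
\item[\rm(1)] $LGF=F$ for every $F\in\cE_{\gamma'}$;
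\item[\rm(2)] if $F(T_tz)=F(T_tz')$ for all $t\in\RR$, then $(GF)(z)=(GF)(z')$;
\item[\rm(3)] $G$ commutes with rotations.
\end{enumerate}
\end{proposition}

The third one gives the necessity of condition (b).

\begin{proposition}\label{short}
There is $\delta_0>0$ with the following property. If $u\in C(\RR;X_p)$ solves \eqref{RD}, if $\vert u\vert\leq\delta_0$ and if $u(\cdot+\tau)=u$ for some $\tau\in(0,\tau_p]$, then $u$ does not depend on $t$.
\end{proposition}

\section{Background}\label{back}

\subsection{Eigenfunctions}
For each $j\geq0$, fix a nonzero real spherical harmonic $Y_j$ of degree $j$, with $Y_0=1$. With $\nu=\nu(\lambda)$, put
$$\varphi_j(\lambda,r):=a_j(\sinh r)^j\int_0^\pi(\cosh r-\sinh r\cos s)^{\nu-\rho-j}(\sin s)^{n+2j-2}\,ds,$$
where $a_j$ is chosen so that $r^{-j}\varphi_j(\lambda,r)\to1$ as $r\to0$. This is $(\sinh r)^j$ times a spherical function of $\HH^{n+2j}$. The following properties are classical (see \cite{Ko}).

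The function $\varphi_j$ is even in $\nu$, hence entire in $\lambda$, and it is real for real $\lambda$. The limit at $r=0$ is locally uniform in $\lambda$. The function $e_j(\lambda):=\varphi_j(\lambda,r)Y_j(\theta)$ is smooth on $\HH^n$ and satisfies $Ae_j(\lambda)=\lambda e_j(\lambda)$. One has
\begin{equation}\label{upper}
\vert\varphi_j(\lambda,r)\vert\leq C_j(1+r)\,e^{(\re\nu-\rho)r},
\end{equation}
and
\begin{equation}\label{asym}
\lim_{r\to\infty}e^{(\rho-\nu)r}\varphi_0(\lambda,r)\ \hbox{ exists and is nonzero if }\re\nu>0 .
\end{equation}
Finally, if $Au=\lambda u$ on $\HH^n$, then the mean of $u$ on the sphere of centre $x$ and radius $r$ is $u(x)\varphi_0(\lambda,r)$.

\subsection{The heat semigroup}
McKean's inequality (\cite{McK}) states that $\Vert\nabla v\Vert_2\geq\rho\Vert v\Vert_2$ for all $v\in H^1(\HH^n)$. The heat semigroup $P_s=e^{s\Delta}$ has a positive kernel $p_s(x,y)$, which depends only on $s$ and on the distance $d(x,y)$. By the estimates of \cite{DM}, for every $M>0$ we have
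\begin{equation}\label{heat}
\sup_{0<s\leq1}\int p_s(x,y)\,e^{Md(x,y)}\,dy<\infty,\qquad p_1(x,y)\leq C_M\,e^{-Md(x,y)}.
\end{equation}

For $2<q<\infty$, the heat semigroup is analytic on $L^q$. With $\gamma=2\rho/q$, the spectrum of $-\Delta$ on $L^q$ is the parabolic region
\begin{equation}\label{parabola}
\mathcal P_\gamma:=\Bigl\{a+ib;\;a\geq\beta(\gamma)+\frac{b^2}{4(\rho-\gamma)^2}\Bigr\}
\end{equation}
(see \cite{DST}). Note that for $\gamma\in\Gamma$, the point $c-i\omega$ is outside $\mathcal P_\gamma$ if and only if $\vert\omega\vert>\Omega(\gamma)$.

\subsection{Two facts about the nonlinear equation}
Since $k>\rho$, the space $\mathcal S$ is an algebra. Moser's inequality (\cite[Chapter 13]{T}) and $N'(0)=0$ give $\Vert N'(\phi)\Vert_{\mathcal S}\leq C\Vert\phi\Vert_{\mathcal S}$ on the unit ball of $\mathcal S$. Writing $N(\phi)-N(\psi)=(\phi-\psi)\int_0^1N'(\psi+s(\phi-\psi))\,ds$, we get
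\begin{equation}\label{moser}
\Vert N(U)-N(U')\Vert_{\cE_{2\gamma}}\leq C\bigl(\Vert U\Vert_{\cE_\gamma}+\Vert U'\Vert_{\cE_\gamma}\bigr)\Vert U-U'\Vert_{\cE_\gamma}
\end{equation}
for $U,U'$ in the unit ball of $\cE_\gamma$. So the nonlinearity doubles the rate of decay.

\begin{lemma}\label{unique}
Two bounded solutions of \eqref{RD} on $\RR\times\HH^n$ which agree at one time agree at all times.
\end{lemma}
\begin{proof}
Their difference $w$ has bounded derivatives and satisfies $\vert w_t-\Delta w\vert\leq C\vert w\vert$. The function $\log\cosh r$ is smooth, with bounded gradient and Laplacian. So $v:=(\cosh r)^{-2\rho}w$ belongs to $C^1(\RR;H^2(\HH^n))$ and satisfies $\Vert v_t-\Delta v\Vert_2\leq C\Vert v\Vert_{H^1}$. Forward uniqueness follows from the energy inequality.

Backward uniqueness follows from this classical result (\cite{BT}, \cite{Gh}). Let $B\geq0$ be a self-adjoint operator on a Hilbert space, and let $v\in C^1([t_0,t_1];D(B))$ satisfy $\Vert v'+Bv\Vert\leq C\Vert(1+B)^{1/2}v\Vert$. If $v(t_1)=0$, then $v=0$.
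\end{proof}

\section{The linear case}\label{lin}

In this section we prove Proposition \ref{linear}. We code the flow by countably many signals with frequencies in $(-\Omega_p,\Omega_p)$, and we store each signal in its own spherical harmonic.

\subsection{Band-limited signals}
Let $F\in C(Z)$ be real, and let $\mu\in C_c^\infty(-\Omega_p,\Omega_p)$ be real and even. Put
$$\check\mu(t):=\frac1{2\pi}\int\mu(\omega)e^{i\omega t}\,d\omega,\qquad b_{F,\mu}(z):=\int\check\mu(t)F(T_{-t}z)\,dt .$$
Each $b_{F,\mu}$ is continuous on $Z$.

\begin{lemma}\label{separate}
If there is no periodic orbit of period at most $\tau_p$, then some countable family of functions $b_{F,\mu}$ separates the points of $Z$.
\end{lemma}
\begin{proof}
By the Lindel\"of property of $\{(z,z');\;z\neq z'\}$, it suffices to show that the whole family separates points. Assume that it does not separate $z$ from $z'$. Then, for every $\mu$, the measure $\check\mu(t)\,dt$ has the same image under $t\mapsto T_{-t}z$ and under $t\mapsto T_{-t}z'$.

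If $\mu(0)=1$, this image has total mass $1$, and it is carried by each of the two orbits, which are Borel sets. Hence $z'=T_sz$ for some $s$. If $z$ is fixed, then $z'=z$. If $t\mapsto T_tz$ is injective, we get $\check\mu(\cdot+s)=\check\mu$, which forces $s=0$. Finally, let $z$ have period $\tau>\tau_p$. Integrating the function $T_tz\mapsto e^{2\pi it/\tau}$ against the two image measures gives
$$\mu(2\pi/\tau)\,(e^{2\pi is/\tau}-1)=0 .$$
Since $2\pi/\tau<\Omega_p$, we may choose $\mu(2\pi/\tau)\neq0$. Then $s\in\tau\ZZ$ and $z'=z$.
\end{proof}

\subsection{Proof of Proposition \ref{linear}}
Let $(F_j,\mu_j)_{j\geq0}$ be given by Lemma \ref{separate}, and write $b_j:=b_{F_j,\mu_j}$. Define
$$K_j(t):=\frac1{2\pi}\int\mu_j(\omega)e^{i\omega t}\,e_j(i\omega)\,d\omega,\qquad h_j(z):=\int K_j(t)F_j(T_{-t}z)\,dt .$$
The function $K_j$ is real, and $LK_j=0$.

Choose $\gamma\in\Gamma$, depending on $j$, such that $\gamma>\gamma_p$ and $\mu_j$ is supported in $(-\Omega(\gamma),\Omega(\gamma))$. By \eqref{band} and \eqref{upper}, we have $\vert\varphi_j(\lambda,r)\vert\leq Ce^{-\gamma r}$ for $\lambda$ in a complex neighbourhood of $i\operatorname{supp}\mu_j$. Cauchy's inequalities and two integrations by parts give
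$$\Vert K_j(t)(r,\cdot)\Vert_{\mathcal S}\leq C(1+t^2)^{-1}e^{-\gamma r}.$$
Hence $h_j\in\cE_\gamma\subset\cE_{\gamma_p}\cap C(Z;X_p)$. Since $h_j(T_tz)=\int K_j(t-s)F_j(T_sz)\,ds$, we have $Lh_j=0$.

The same estimates, applied to $r^{-j}\varphi_j$ for $r\leq1$, show that
$$r^{-j}h_j(z,r,\theta)\longrightarrow b_j(z)Y_j(\theta)\qquad\hbox{as }r\to0 .$$
Thus $h_j(z)$ determines $b_j(z)$. Now put $h:=\sum_j\veps_jh_j$, where the $\veps_j>0$ are so small that the series converges in $\cE_{\gamma_p}$ and in $C(Z;X_p)$. Then $Lh=0$. The component of $h(z)$ along the harmonics of degree $j$ is $\veps_jh_j(z)$. So $h(z)$ determines all the $b_j(z)$, and hence $z$. \qed

\section{Inverting the linearized equation}\label{inv}

\subsection{Where the difficulty lies}
The usual way to solve $Lv=g$ for all times is to split the spectrum of $A$ along the imaginary axis. This is impossible here, since the spectrum is a connected region which crosses the axis. We work one frequency at a time instead.

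On functions with decay rate $\gamma$, the operator $i\omega-A$ turns out to be invertible for $\vert\omega\vert>\Omega(\gamma)$, and onto for $\vert\omega\vert<\Omega(\gamma)$. This leaves out the two frequencies $\pm\Omega(\gamma)$. But these move with $\gamma$, so two different decay rates are enough to cover the whole axis.

\subsection{Weighted Hilbert spaces}
Let $\gamma\in\Gamma$ and $\kappa:=\rho-\gamma$. We denote by $\cH_\gamma$ the complex Hilbert space with norm $\Vert e^{-\kappa r}u\Vert_2$. These spaces decrease with $\gamma$, and $e^{-\gamma'r}\in\cH_\gamma$ for $\gamma'>\gamma$. Put
$$D_\gamma:=\{u\in\cH_\gamma;\;\Delta u\in\cH_\gamma\},$$
with the Hilbertian graph norm. By Caccioppoli's inequality, $\vert\nabla u\vert\in\cH_\gamma$ for all $u\in D_\gamma$.

\begin{lemma}\label{resolvent}
The operator $A$ with domain $D_\gamma$ generates an analytic semigroup on $\cH_\gamma$, namely $e^{sA}=e^{cs}P_s$. If $\vert\omega\vert>\Omega(\gamma)$, then $i\omega-A$ is invertible, and the norm of its inverse on $\cH_\gamma$ is at most $1/\operatorname{dist}(c-i\omega,\mathcal P_\gamma)$.
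\end{lemma}
\begin{proof}
The unitary map $u\mapsto v=e^{-\kappa r}u$ transforms $-\Delta$ into the operator on $L^2$ associated with the closed sectorial form
$$\mathfrak a(v,v')=\int(\nabla v+\kappa v\nabla r)\cdot(\nabla\bar v'-\kappa\bar v'\nabla r),\qquad v,v'\in H^1(\HH^n).$$
So we get an analytic semigroup (\cite[Chapters VI and IX]{K}). Its resolvents extend those of $\Delta$ on the dense subspace $L^2$ of $\cH_\gamma$. It is therefore given by the heat kernel.

Let $\Vert v\Vert_2=1$ and $\sigma:=\im\int\bar v\,\partial_rv$. Then
$$\mathfrak a(v,v)=\Vert\nabla v\Vert_2^2-\kappa^2-2i\kappa\sigma .$$
On $\{v\neq0\}$ we have $\vert\nabla v\vert^2=\bigl\vert\nabla\vert v\vert\bigr\vert^2+\vert\im(\bar v\nabla v)\vert^2/\vert v\vert^2$. By the inequalities of McKean and Cauchy--Schwarz, it follows that $\Vert\nabla v\Vert_2^2\geq\rho^2+\sigma^2$. As $\rho^2-\kappa^2=\beta(\gamma)$, the numerical range of $\mathfrak a$ is contained in $\mathcal P_\gamma$. This gives the second assertion.
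\end{proof}

\begin{lemma}\label{onto}
If $\vert\omega\vert<\Omega(\gamma)$, then $i\omega-A$ maps $D_\gamma$ onto $\cH_\gamma$.
\end{lemma}
\begin{proof}
In this proof we write $\Vert v\Vert_*:=\Vert e^{\kappa r}v\Vert_2$ for the dual norm. By the Hahn--Banach theorem, it is enough to prove that
\begin{equation}\label{apriori}
\Vert v\Vert_*\leq C\Vert g\Vert_*\qquad\hbox{whenever }v\in C_c^\infty(\HH^n)\hbox{ and }g=(A-i\omega)v .
\end{equation}
Expanding in spherical harmonics, we may assume that $v=v_0(r)Y(\theta)$ and $g=g_0(r)Y(\theta)$, where $-\Delta_SY=\Lambda Y$ and $\Vert Y\Vert_2=1$. All constants below are independent of $\Lambda$.

\smallskip\noindent
\emph{The inner region.} Multiplying the equation by $e^{2\kappa r}\bar v$ and integrating gives
\begin{equation}\label{energy}
\Vert\nabla v\Vert_*^2\leq C_1\Vert v\Vert_*^2+\Vert g\Vert_*^2,
\end{equation}
with $C_1:=4\kappa^2+2c+1$. By the H\"older and Sobolev inequalities on the unit ball, there is $\veps\in(0,1)$, independent of $v$, such that
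$$\int_{\{r<\veps\}}e^{2\kappa r}\vert v\vert^2\leq\frac1{4(C_1+1)}\bigl(\Vert\nabla v\Vert_*^2+\Vert v\Vert_*^2\bigr).$$
Let $r_0$ be the smallest number such that $r_0\geq\veps$ and $\Lambda/\sinh^2r_0\leq4C_1$. Looking at the angular part of the gradient, we see that
$$\int_{\{\veps\leq r<r_0\}}e^{2\kappa r}\vert v\vert^2\leq\frac1{4C_1}\Vert\nabla v\Vert_*^2 .$$
Together with \eqref{energy}, these two bounds yield
\begin{equation}\label{inner}
\Vert v\Vert_*^2\leq2\int_{\{r\geq r_0\}}e^{2\kappa r}\vert v\vert^2+2\Vert g\Vert_*^2 .
\end{equation}

\smallskip\noindent
\emph{The outer region.} Put $w:=(\sinh r)^\rho v_0$, $\tilde g:=(\sinh r)^\rho g_0$ and $\nu:=\nu(i\omega)$. The equation becomes
$$w''-\nu^2w=Qw+\tilde g,\qquad Q(r):=\frac{\Lambda+\rho(\rho-1)}{\sinh^2r}\,\cdot$$
For $r\geq r_0$ we have $\sinh r\geq e^{r-r_0}\sinh r_0$, and hence $\vert Q(r)\vert\leq Ce^{-2(r-r_0)}$. Since $w$ vanishes for large $r$,
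$$w(r)=\int_r^\infty\frac{\sinh\nu(s-r)}{\nu}\,\bigl(Qw+\tilde g\bigr)(s)\,ds,$$
where the kernel is $s-r$ if $\nu=0$. By \eqref{band}, we can fix $\alpha>0$ with $\re\nu+\alpha<\kappa$. Then $W:=e^{\kappa r}\vert w\vert$ satisfies, for $r\geq r_0$,
\begin{equation}\label{volterra}
W(r)\leq B(r)+C\int_r^\infty e^{-2(s-r_0)}W(s)\,ds,
\end{equation}
where
$$B(r):=C\int_r^\infty e^{-\alpha(s-r)}e^{\kappa s}\vert\tilde g(s)\vert\,ds .$$
By Young's inequality, the norms of $B$ in $L^2(r_0,\infty)$ and in $L^\infty(r_0,\infty)$ are at most $C\Vert g\Vert_*$. Gronwall's lemma gives $\sup_{r\geq r_0}W\leq C\Vert g\Vert_*$. Inserting this in \eqref{volterra}, we get
$$W(r)\leq B(r)+Ce^{-2(r-r_0)}\Vert g\Vert_* .$$
So $\int_{r_0}^\infty W^2\,dr\leq C\Vert g\Vert_*^2$. With \eqref{inner}, this proves \eqref{apriori}.
\end{proof}

The next lemma takes us back from integral bounds to bounds on each sphere. For a function $u$ on $\HH^n$, let $\langle u\rangle$ be the radial function $\langle u\rangle(r):=\Vert u(r,\cdot)\Vert_{L^2(S^{n-1})}$.

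\begin{lemma}\label{smoothing}
Let $\gamma\in\Gamma$.
\begin{enumerate}
\item[\rm(1)] If $\langle u\rangle\leq e^{-\gamma r}$, then $\langle P_su\rangle\leq Ce^{-\gamma r}$ for $0<s\leq1$.
\item[\rm(2)] If $u\in\cH_\gamma$, then $\langle P_1u\rangle\leq C\Vert u\Vert_{\cH_\gamma}\,e^{-\gamma r}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The number $\langle u\rangle(x)$ is the norm of $R\mapsto u(Rx)$ in $L^2(SO(n))$. Since $P_s$ is positive and commutes with rotations, Minkowski's inequality gives $\langle P_su\rangle\leq P_s\langle u\rangle$. So (1) follows from \eqref{heat}.

For (2), put $\phi:=\langle u\rangle$. The annulus $\{\vert r-r(y)\vert<1\}$ contains at least $C^{-1}e^{2\rho r(y)}$ disjoint rotated copies of the ball $B(y,1)$. As $\phi$ is radial, it follows that
$$\int_{B(y,1)}\phi^2\leq Ce^{-2\rho r(y)}e^{2\kappa r(y)}\Vert u\Vert_{\cH_\gamma}^2=Ce^{-2\gamma r(y)}\Vert u\Vert_{\cH_\gamma}^2 .$$
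Using \eqref{heat} with $M>2\rho+\gamma$, we obtain
\[
P_1\phi(x)\leq C\int e^{-Md(x,y)}\Bigl(\int_{B(y,1)}\phi\Bigr)dy\leq C\Vert u\Vert_{\cH_\gamma}\,e^{-\gamma r(x)} .\qedhere
\]
\end{proof}

\subsection{Proof of Proposition \ref{inverse}}
Fix $\tilde\gamma\in\Gamma$ with $\gamma<\tilde\gamma<\gamma'$. Then $\cH_{\tilde\gamma}\subset\cH_\gamma$ and $\Omega(\tilde\gamma)<\Omega(\gamma)$.

\smallskip\noindent
\emph{Step 1: a smooth family of right inverses.} For $\vert\omega\vert<\Omega(\gamma)$, the bounded operator $S_\omega:=i\omega-A:D_\gamma\to\cH_\gamma$ is onto by Lemma \ref{onto}. So $R_0(\omega):=S_\omega^*(S_\omega S_\omega^*)^{-1}$ is a right inverse, which is smooth in $\omega$. For $\vert\omega\vert>\Omega(\tilde\gamma)$, let $R_1(\omega)$ be the inverse of $i\omega-A$ on $\cH_{\tilde\gamma}$. Choose $\chi\in C_c^\infty(-\Omega(\gamma),\Omega(\gamma))$ equal to $1$ near $[-\Omega(\tilde\gamma),\Omega(\tilde\gamma)]$, and put
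$$R(\omega):=\chi(\omega)R_0(\omega)+(1-\chi(\omega))R_1(\omega):\cH_{\tilde\gamma}\to\cH_\gamma .$$
Then $(i\omega-A)R(\omega)g=g$ for all $\omega\in\RR$ and $g\in\cH_{\tilde\gamma}$. By Lemma \ref{resolvent} and the identity $R_1'=-iR_1^2$, the function $R$ and each of its derivatives are bounded on $\RR$. Rotations act unitarily on all the spaces involved and commute with $A$, so they commute with $R(\omega)$.

\smallskip\noindent
\emph{Step 2: a convolution operator.} Let $\eta$ be a smooth function on $[0,\infty)$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Consider the following operators on $\cH_{\tilde\gamma}$, extended by $0$ for $s<0$:
$$M_0(s):=\eta(s)e^{sA},\qquad J(s):=-\eta'(s)e^{sA}.$$
For any bounded continuous $g:\RR\to\cH_{\tilde\gamma}$, we have $L(M_0*g)=g-J*g$.

Since the semigroup is analytic, $J$ is smooth in operator norm, and it has compact support. So $\widehat J(\omega):=\int e^{-i\omega s}J(s)\,ds$ is an operator-valued Schwartz function, and so is
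$$M_1(t):=\frac1{2\pi}\int e^{i\omega t}R(\omega)\widehat J(\omega)\,d\omega:\cH_{\tilde\gamma}\to\cH_\gamma .$$
By Step 1 we have $(\partial_t-A)M_1=J$. Hence the kernel $M:=M_0+M_1$ satisfies
$$\int\Vert M(t)\Vert_{\cH_{\tilde\gamma}\to\cH_\gamma}\,dt<\infty,\qquad L(M*g)=g .$$
For a real-valued $F\in C(Z;\cH_{\tilde\gamma})$, we define
$$(GF)(z):=\re\int M(t)F(T_{-t}z)\,dt .$$
The operator $G$ is bounded from $C(Z;\cH_{\tilde\gamma})$ into $C(Z;\cH_\gamma)$. It has properties (1), (2) and (3), because $L$ has real coefficients. Since $\gamma'>\tilde\gamma$, it is defined on $\cE_{\gamma'}$.

\smallskip\noindent
\emph{Step 3: the bound in $\cE_\gamma$.} Let $F\in\cE_{\gamma'}$ and $V:=GF$. Duhamel's formula reads
\begin{equation}\label{duhamel}
V(z)=e^{c}P_1V(T_{-1}z)+\int_0^1e^{cs}P_sF(T_{-s}z)\,ds .
\end{equation}
To justify it, mollify $t\mapsto V(T_tz)$ in time. The result is smooth with values in $\cH_\gamma$, and it takes its values in $D_\gamma$ by the equation. So the formula holds for the mollified functions, and one passes to the limit. By \eqref{heat}, the right-hand side of \eqref{duhamel} is jointly continuous on $Z\times\HH^n$. Moreover, Lemma \ref{smoothing} and Step 2 give
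\begin{equation}\label{L2bound}
\sup_{z,r}e^{\gamma r}\langle V(z)\rangle(r)\leq C\sup_{z,r}e^{\gamma'r}\langle F(z)\rangle(r).
\end{equation}

Let $\Pi_m$ be the projection onto the harmonics of degree at most $m$. The operator $(1-\Delta_S)^{k/2}\Pi_m$ is an average of rotations against a real continuous function on $SO(n)$, so it commutes with $G$. Apply \eqref{L2bound} to $(1-\Delta_S)^{k/2}\Pi_mF$ and let $m\to\infty$. This gives $\Vert V\Vert_{\cE_\gamma}\leq C\Vert F\Vert_{\cE_{\gamma'}}$. \qed

\section{Proof of the main theorem}\label{end}

\subsection{Condition (b) is sufficient}
Assume (b). Let $h$ be given by Proposition \ref{linear}, normalized so that $\Vert h\Vert_{\cE_{\gamma_p}}\leq1$. Choose $\gamma\in\Gamma$ with $\gamma_p<\gamma<2\gamma_p$, and let $G:\cE_{2\gamma_p}\to\cE_\gamma$ be given by Proposition \ref{inverse}. For $0<\veps\leq1/2$, consider the map
$$\Phi(V):=G\,N(\veps h+V)$$
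on the closed ball of radius $\veps$ in $\cE_\gamma$. On this ball we have $\Vert\veps h+V\Vert_{\cE_{\gamma_p}}\leq2\veps$. So \eqref{moser} gives
$$\Vert\Phi(V)\Vert_{\cE_\gamma}\leq C\veps^2,\qquad\Vert\Phi(V)-\Phi(V')\Vert_{\cE_\gamma}\leq C\veps\Vert V-V'\Vert_{\cE_\gamma}.$$
Hence, for small $\veps$, the map $\Phi$ has a unique fixed point $V$ in the ball.

Put $U:=\veps h+V$. Then $LU=N(U)$, so each $t\mapsto U(T_tz)$ solves \eqref{RD}. By \eqref{incl}, $U$ is a continuous map from $Z$ into $X_p$, of size $O(\veps)$.

It remains to check that $U$ is injective. Assume that $U(z)=U(z')$. By Lemma \ref{unique}, we have $U(T_tz)=U(T_tz')$ for all $t\in\RR$. Since $V=GN(U)$, Proposition \ref{inverse}\,(2) gives $V(z)=V(z')$. Hence $h(z)=h(z')$, and so $z=z'$. This proves (a) for every $\delta>0$.

\subsection{Condition (b) is necessary}
A realization sends a periodic orbit to a nonconstant solution with the same period. So it suffices to prove Proposition \ref{short}.

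\begin{proof}[Proof of Proposition \ref{short}]
Choose $q$ with $\max(2,p/2)<q<p$ and $2\rho/q\in\Gamma$. Then $\Omega(2\rho/q)<\Omega_p$. By \eqref{parabola} and analyticity,
\begin{equation}\label{Lq}
\Vert(i\omega-A)^{-1}\Vert_{L^q\to L^q}\leq\frac C{\vert\omega\vert}\qquad\hbox{for }\vert\omega\vert\geq\Omega_p .
\end{equation}

Let $u$ be as in the statement, with $\delta_0\leq1$, and put $\omega_1:=2\pi/\tau\geq\Omega_p$. Fix $s\in\RR$ and set
$$w:=u(\cdot+s)-u,\qquad g:=N(u(\cdot+s))-N(u).$$
Then $Lw=g$ and $\vert g\vert\leq C\delta_0\vert w\vert$. We also have $\vert g\vert\leq C(\vert u(\cdot+s)\vert^2+\vert u\vert^2)$. Since $2q>p$, it follows that $\sup_t\Vert g(t)\Vert_q<\infty$.

Let $w_m\in L^p$ and $g_m\in L^q$ be the Fourier coefficients of $w$ and $g$ with respect to $t$. Then $w_0=0$ and $(im\omega_1-A)w_m=g_m$. We claim that
\begin{equation}\label{coef}
w_m=(im\omega_1-A)^{-1}g_m\qquad(m\neq0),
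\end{equation}
where the resolvent is taken in $L^q$.

Indeed, the difference $y$ of the two sides lies in $L^p+L^q$ and satisfies $Ay=im\omega_1y$. Suppose that $y(x)\neq0$ for some $x$. Averaging on the spheres centred at $x$, we find that $\varphi:=\varphi_0(im\omega_1,\cdot)$ is in $L^p+L^q$, so that $\min(1,\vert\varphi\vert)\in L^p$. But $\re\nu(im\omega_1)\geq\rho-\gamma_p>0$ by \eqref{band}. So \eqref{asym} gives $\vert\varphi\vert\geq C^{-1}e^{-\gamma_pr}$ for large $r$. This is a contradiction, since $e^{-\gamma_pr}\notin L^p$, and \eqref{coef} is proved.

Since $q\geq2$, Parseval's formula at each point of $\HH^n$ gives
$$\sum_m\Vert g_m\Vert_q^q\leq\int_{\HH^n}\Bigl(\frac1\tau\int_0^\tau\vert g\vert^2dt\Bigr)^{q/2}\leq\sup_t\Vert g(t)\Vert_q^q .$$
By \eqref{Lq}, \eqref{coef} and H\"older's inequality, we deduce that
$$\sup_t\Vert w(t)\Vert_q\leq\sum_{m\neq0}\frac{C}{\vert m\vert\Omega_p}\Vert g_m\Vert_q\leq C\sup_t\Vert g(t)\Vert_q<\infty .$$
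Therefore $\sup_t\Vert w(t)\Vert_q\leq C\delta_0\sup_t\Vert w(t)\Vert_q$, where $C$ depends only on $n$, $p$ and $f$. If $C\delta_0<1$, then $w=0$. As $s$ was arbitrary, $u$ is stationary.
\end{proof}

\section{Miscellaneous remarks}\label{misc}

\subsection{Radial solutions}
Radial solutions of \eqref{RD} satisfy a scalar equation in one space variable. Even this equation has complicated dynamics. For $a>0$, let $\mathcal B_a$ be the set of continuous functions $\phi:\RR\to[-1,1]$ whose Fourier transform is supported in $[-a,a]$. It is compact for locally uniform convergence. Translations make it a flow, which has positive mean dimension and hence infinite topological entropy (see \cite{GJ}).

\begin{proposition}
If $0<a<\Omega_p$, then $\mathcal B_a$ has arbitrarily small realizations by radial functions in $X_p$.
\end{proposition}
\begin{proof}
In section \ref{lin}, take $F_0(\phi):=\phi(0)$ and $\mu_0=1$ near $[-a,a]$. Then $h:=h_0$ is radial, and the value of $h(T_t\phi)$ at the origin is $\phi(t)$. Normalize $h$ and construct $U=\veps h+V$ as in section \ref{end}. The fixed point $V$ is radial, because it is unique and $\Phi$ commutes with rotations. If $U(\phi)=U(\phi')$, the argument for injectivity gives $h(T_t\phi)=h(T_t\phi')$ for all $t$, whence $\phi=\phi'$.
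\end{proof}

\subsection{The limit $p\to\infty$}
As $p\to\infty$, the number $\tau_p$ decreases to $\tau_\infty:=2\pi/((n-1)\sqrt c)$. So, for any $c>0$, a flow whose periods are all at least some $\tau>\tau_\infty$ is realized in $C_0(\HH^n)$.

The value $\tau_\infty$ can be seen on the horospherical waves of \cite{MPT}. If $s$ is a Busemann function, then $\vert\nabla s\vert=1$ and $\Delta s=n-1$. So $\psi(s+(n-1)t)$ solves \eqref{RD} whenever $\psi''+f(\psi)=0$. The small oscillations of this ordinary differential equation give periodic solutions whose periods tend to $\tau_\infty$. These solutions do not vanish at infinity.

\subsection{Some questions}
\begin{enumerate}
\item Which flows are realized near $0$ in $C_0(\HH^n)$ when $f'(0)=0$, for instance for $f(u)=u^3$?
\item Which flows does the Allen--Cahn equation realize in $X_p$ if the bound on the size is removed? By Theorem \ref{main}, only flows with a periodic orbit of period at most $\tau_p$ remain to be considered.
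\item Is there an analogue of Theorem \ref{main} on symmetric spaces of higher rank, or on the universal cover of every closed manifold of negative curvature?
\end{enumerate}

\end{document}
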